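\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\newcommand{\rev}{\textnormal{\textsc{Rev}}}
\newcommand{\srev}{\textnormal{\textsc{SRev}}}
\newcommand{\vcg}{\textnormal{\textsc{VCG}}}
\newcommand{\val}{\textnormal{\textsc{Val}}}
\newcommand{\er}{\mathcal{ER}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Sharp (and Nearly Sharp) Competition Complexity\\ for Additive Buyers over Independent Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ additive bidders have independent, regular values for $m$ items. Let $C(n,m)$ be the number of extra bidders that VCG needs, in the worst case, to match the optimal Bayesian revenue from the original $n$. Earlier work determines $C(n,m)$ up to constant factors.

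As $m/n\to\infty$, we determine it up to an additive $o(n)$:
\[
n+C(n,m)=\big\lceil n\big(\ln m-\ln\ln\ln(m/n)-H_{n-1}-\gamma+o(1)\big)\big\rceil,
\]
where $H_k$ is the $k^{th}$ harmonic number and $\gamma$ is Euler's constant. For all $n$ and $m$ we prove $C(n,m)\le 1+\lceil\sqrt{\pi n(m-1)/6}\,\rceil$. This lowers the constant of Beyhaghi and Weinberg from $9$ to $0.724$, which is impossible with their revenue benchmark. When $n/m$ is large, we show that the correct constant is at least $0.53$, and that $\Omega(\sqrt{nm})$ extra bidders are needed even to match deterministic, dominant strategy truthful auctions.

Both upper bounds come from new lower bounds on the utility that a truthful mechanism must leave to the bidders.
\end{abstract}

\section{Introduction}
A seller with several items can raise her revenue by designing a better auction or by finding more bidders. The first route is hard: optimal multi-item auctions depend on the prior, may be randomized, and may be truthful only in the Bayesian sense. The \emph{competition complexity} of Eden et al.~\cite{EFFTW} measures the cost of the second route. For one regular item, Bulow and Klemperer~\cite{BK} showed that this cost is a single bidder. For $n$ additive bidders and $m\ge2$ independent items, it is $\Theta(n\ln(2+m/n))$ when $n\le m$ and $\Theta(\sqrt{nm})$ when $n\ge m$~\cite{FFR,BW,DRWX}. Since the purpose of the measure is to count bidders, it is natural to ask for the count itself and not only its order of growth.

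Let $C(n,m)$ be the least integer $c\ge0$ such that VCG with $n+c$ bidders earns at least the optimal revenue from $n$ bidders, for every product of $m$ regular distributions. \emph{All our results also hold if $C(n,m)$ is defined over arbitrary product distributions, with Myerson's auction for each item in place of VCG.} Write
\[
\lambda(n,m):=\ln m-\ln\ln\ln(m/n)-H_{n-1}-\gamma\qquad(H_0:=0).
\]

\noindent\textbf{Main Results:}

\begin{theorem}[Little $n$]\label{thm:little}
There is a function $\eta$ with $\eta(\rho)\to0$ as $\rho\to\infty$ such that, whenever $m/n$ is sufficiently large,
\[
\big\lceil n\big(\lambda(n,m)-\eta(m/n)\big)\big\rceil\ \le\ n+C(n,m)\ \le\ \big\lceil n\big(\lambda(n,m)+\eta(m/n)\big)\big\rceil .
\]
\end{theorem}
In particular, for fixed $n$ and large $m$, $C(n,m)$ is one of two explicit consecutive integers.

\begin{theorem}[All $n$ and $m$]\label{thm:all}
For all $n,m\ge1$,
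\[
C(n,m)\le 1+\left\lceil\min\left\{\sqrt{\frac{\pi n(m-1)}{6}},\ \ n\Big(1+\ln\Big(1+\frac{3(m-1)}{8n}\Big)\Big)\right\}\right\rceil .
\]
\end{theorem}
At $m=1$ this is exactly the Bulow--Klemperer theorem.

\begin{theorem}[Big $n$]\label{thm:big}
Let $m\ge2$, and let $n/m$ exceed a sufficiently large absolute constant.
\begin{enumerate}
\item[(a)] $C(n,m)\ge0.53\sqrt{n(m-1)}$.
\item[(b)] For some i.i.d.\ regular items, a deterministic, dominant strategy truthful auction with $n$ bidders earns more than selling separately to $n+\lfloor\sqrt{nm}/100\rfloor$ bidders.
\end{enumerate}
\end{theorem}
We do not determine the leading constant when $n\gg m$: our bounds are $0.53$ and $\sqrt{\pi/6}<0.724$. The constant for $m=\Theta(n)$ also remains open.

\subsection{Brief Technical Overview}
Revenue is welfare minus utility, so we bound revenue by showing that the bidders keep some utility. The duality benchmark of~\cite{CDW,EFFTW} does so by lowering a bidder's value for her favorite item until it stops being her favorite. For Theorem~\ref{thm:all} we keep lowering it, to the bottom of its support. For Theorem~\ref{thm:little} we lower all values at once, along an exponential family of product distributions, and differentiate the expected utility. We can follow this family for as long as the mechanism still serves high values under the tilted distribution. A mechanism that stops serving them early has already given up too much welfare. Balancing these two losses produces the triple logarithm.

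Each argument bounds the contribution of an item by its value at a random quantile. We compare this quantile with that of the second-highest of $n+c$ bidders, using a test that is weaker than stochastic dominance.

\subsection{Connection to Related Works}
The closest works are~\cite{BW} and~\cite{DRWX}. Both follow Eden et al.~\cite{EFFTW}, who proved $C(n,m)\le n+2(m-1)$.\medskip

\noindent\textbf{``Little $n$ Regime'':} Beyhaghi and Weinberg~\cite{BW} proved the upper bound $n(2+\ln(1+m/n))$, and Feldman, Friedler and Rubinstein~\cite{FFR} proved the lower bound $\Omega(n\ln(m/n))$. Theorem~\ref{thm:little} shows that the leading constant is $1$, and that the bound of~\cite{BW} is nevertheless too large by an unbounded multiple of $n$. Our lower bound analyzes second-price auctions with an entry fee, a format due to Yao~\cite{Yao}. For one bidder, Giannakopoulos and Hahn~\cite{GH} recently showed that selling separately is an $H_m$-approximation. Corollary~\ref{cor:single} shows that the worst-case ratio is $\ln m-\ln\ln\ln m-\gamma+o(1)$.\medskip

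\noindent\textbf{``Big $n$ Regime'':} Here the upper bound of~\cite{BW} is $9\sqrt{nm}$. Their benchmark cannot give a constant below $\sqrt{\pi/2}\approx1.25$ (see Section~\ref{sec:benchmark}). Derakhshan, Ryu, Weinberg and Xue~\cite{DRWX} proved a lower bound of $\Omega(\sqrt{nm})$ with an auction that is not dominant strategy truthful. Theorem~\ref{thm:big}(a) uses their truncated equal revenue instance, and their idea of offering an item that nobody values maximally to a bidder with another high value. Theorem~\ref{thm:big}(b) uses a different instance and an affine maximizer~\cite{Roberts}.\medskip

The plan of reducing competition complexity to a comparison of random quantiles is from~\cite{BW}. Computing utility along paths of types is classical (e.g.\ Armstrong~\cite{Armstrong}). Huang~\cite{Huang} also obtains revenue bounds without the usual benchmark, by coordinate replacement and entropy tensorization. Those results concern a single original bidder and center on bundling.

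\subsection{Roadmap}
Section~\ref{sec:prelim} reduces our upper bounds to a one-parameter family of inequalities. Section~\ref{sec:all} proves Theorem~\ref{thm:all}, and Section~\ref{sec:little} proves the upper bound in Theorem~\ref{thm:little}. Appendix~\ref{app:lower} contains the three lower bounds.

\section{Notation and Preliminaries}\label{sec:prelim}
Bidders are additive, and their value vectors are i.i.d.\ from $D=\times_{j=1}^mD_j$ on $\mathbb R_+^m$.
\begin{itemize}
\item $\rev_n(D)$ is the supremum revenue of Bayesian incentive compatible (BIC), interim individually rational mechanisms for $n$ bidders.
\item $\vcg_n(D)$ is the revenue of a second-price auction for each item.
\item $\srev_n(D)=\sum_j\rev_n(D_j)\ge\vcg_n(D)$ is the optimal revenue from selling separately.
\item $\er$ is the equal revenue distribution: $\Pr[v>w]=1/w$ for $w\ge1$.
\end{itemize}
We also use the standard expansion of the exponential integral:
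\begin{equation}\label{eq:E1}
E_1(\theta):=\int_\theta^\infty\frac{e^{-y}}{y}\,dy=\ln\frac1\theta-\gamma+\int_0^\theta\frac{1-e^{-y}}{y}\,dy .
\end{equation}

\subsection{Revenue Curves and Price Profiles}
Small quantiles correspond to high values. The revenue curve of $D_j$ is $R_j(s):=s\cdot\sup\{w:\Pr[v_j\ge w]\ge s\}$ for $s\in(0,1]$, and $D_j$ is \emph{regular} if $R_j$ is concave. We assume that $R_j$ is bounded, since otherwise $D_j$ is irregular and $\srev$ is infinite. Let $\overline R_j$ be the least nondecreasing concave majorant of $R_j$.

\begin{theorem}[\cite{Myerson}, in quantile form]\label{thm:myerson}
Let $Q$ be the second smallest of $N\ge2$ independent uniform draws from $[0,1]$. Then $\vcg_N(D_j)=\E[R_j(Q)/Q]$ and $\rev_N(D_j)=\E[\overline R_j(Q)/Q]$.
\end{theorem}

\begin{definition}
A \emph{price profile} is a nondecreasing $\Gamma:[0,\infty)\to[0,1]$ with $\Gamma(0)=0$ and $\Gamma=1$ on $[1,\infty)$. We specify profiles by their values on $(0,1)$, and write
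\[
\val(\Gamma,D_j):=\int_0^\infty\Gamma(\Pr[v_j>w])\,dw,\qquad T_\Gamma(t):=t\int_t^\infty\frac{\Gamma(s)}{s^2}\,ds .
\]
The profile is \emph{$N$-covered} if $T_\Gamma(t)\le1-(1-t)^N$ for all $t\in(0,1)$.
\end{definition}

\begin{lemma}\label{lem:compare}
If $\Gamma$ is $N$-covered for an integer $N\ge2$, then $\val(\Gamma,D_j)\le\rev_N(D_j)$. If $D_j$ is also regular, then $\val(\Gamma,D_j)\le\vcg_N(D_j)$.
\end{lemma}
\begin{proof}
Since $T_\Gamma(t)\ge\Gamma(0+)$, we have $\Gamma(0+)=0$. Let $Z\in(0,1]$ have CDF $\Gamma(s+)$. Then $\val(\Gamma,D_j)\le\E[R_j(Z)/Z]$ and $T_\Gamma(t)=\E[\min\{1,t/Z\}]$. Given $Q$, the smallest of the $N$ draws is uniform on $[0,Q]$, so $\E[\min\{1,t/Q\}]=1-(1-t)^N$. Hence $\E[\min\{1,t/Z\}]\le\E[\min\{1,t/Q\}]$. Dividing by $t$ and letting $t\to0$ also gives $\E[1/Z]\le\E[1/Q]$.

Any continuous concave $R\ge0$ on $(0,1]$ satisfies
\[
\frac{R(s)}s=R(1)+R(0+)\Big(\frac1s-1\Big)+\int_{(0,1)}\big(\min\{1,t/s\}-t\big)\,d\xi(t),
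\]
where $\xi=-R''$ is a nonnegative measure. Therefore $\E[R(Z)/Z]\le\E[R(Q)/Q]$. Apply this to $\overline R_j\ge R_j$, or to $R_j$ itself in the regular case.
\end{proof}

\subsection{Welfare and Utility in Quantile Space}
By permuting the bidders at random, we may assume that a mechanism treats them symmetrically. We may also work with bounded values:

\begin{observation}\label{obs:bounded}
Let $N\ge2$. Suppose that for every bounded product $D$, the revenue of every symmetric BIC, individually rational mechanism for $n$ bidders is at most $\sum_j\val(\Gamma_j,D_j)$ for some $N$-covered profiles $\Gamma_j$. Then $\rev_n(D)\le\srev_N(D)$ for every product $D$, and $\rev_n(D)\le\vcg_N(D)$ if the marginals are regular.
\end{observation}
\begin{proof}
Take any mechanism for $D$, and let $D^h$ be $D$ conditioned on $[0,h]^m$. Given bidders from $D^h$, replace each one independently, with probability $\Pr_D[\vec v\notin[0,h]^m]$, by a dummy drawn from $D$ conditioned on the complement of this cube. Then run the mechanism. This is BIC and individually rational, and it collects exactly the original expected payments of the types in the cube. These are at most $\sum_j\val(\Gamma_j,D^h_j)\le\sum_j\val(\Gamma_j,D_j)$. Apply Lemma~\ref{lem:compare} and let $h\to\infty$.
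\end{proof}

Until the appendix, fix a bounded $D$ and such a mechanism. Push Lebesgue measure on $[0,\infty)$ forward by $w\mapsto\Pr[v_j>w]$. Let $a_j$ be the resulting mass at $1$, and let $\mu_j$ be the restriction to $(0,1)$. A bidder is then described by a uniform $\vec q\in(0,1)^m$, and
\[
v_j=a_j+\mu_j\big((q_j,1)\big),\qquad\val(\Gamma,D_j)=a_j+\int\Gamma\,d\mu_j .
\]
Let $x_j(\vec q)$ be her interim probability of receiving item $j$. Let $u(\vec q)\ge0$ be her interim utility, which is bounded because it is Lipschitz in the values. Put
\[
\bar x_j(s):=\E[x_j(s,\vec q_{-j})],\qquad X_j(s):=\int_0^s\bar x_j(q)\,dq .
\]
The probability that item $j$ goes to a bidder with $q_j<s$ is $nX_j(s)$, so $nX_j(s)\le1-(1-s)^n$. The expected welfare from item $j$ is at most $a_j+\int nX_j\,d\mu_j$. Subtracting utility gives:

\begin{observation}\label{obs:rent}
If $\E[u]\ge\sum_j\int\Lambda_j\,d\mu_j$, and $\Gamma_j$ are price profiles with $\Gamma_j\ge n(X_j-\Lambda_j)$ on $(0,1)$, then the revenue is at most $\sum_j\val(\Gamma_j,D_j)$.
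\end{observation}

We will find such functions $\Lambda_j$ using the following consequence of truthfulness.

\begin{fact}\label{fact:ic}
Fix $\vec q_{-j}$. Both $x_j(\vec q)$ and $u(\vec q)-\int_{(q_j,1)}x_j(s,\vec q_{-j})\,d\mu_j(s)$ are nonnegative and nonincreasing in $q_j$.
\end{fact}
\begin{proof}
Suppress $\vec q_{-j}$. For $s<s'$, BIC gives $x_j(s')\mu_j((s,s'])\le u(s)-u(s')\le x_j(s)\mu_j((s,s'])$. The two types coincide if $\mu_j((s,s'])=0$, so $x_j$ is nonincreasing. Sum the left inequality over finer and finer partitions that eventually include each discontinuity of $x_j$. This gives $u(s)-u(s')\ge\int_{(s,s']}x_j\,d\mu_j$, which is the second monotonicity claim. Nonnegativity follows from $u\ge0$ as $s'\to1$.
\end{proof}

\section{Warm-Up: Lowering the Favorite Item}\label{sec:all}
This section proves Theorem~\ref{thm:all}. We first derive a revenue bound and then check that it is covered.

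\subsection{The Revenue Bound}
Let $r_j:=\min_{k\ne j}q_k$, with $r_j=1$ if $m=1$. Call $j$ the \emph{favorite} item if $q_j<r_j$. Applying Fact~\ref{fact:ic} to the favorite item gives
\[
\E[u]\ge\sum_j\E\Big[\I(q_j<r_j)\int_{(q_j,1)}x_j(s,\vec q_{-j})\,d\mu_j(s)\Big]=\sum_j\int\E\big[\min\{s,r_j\}\,x_j(s,\vec q_{-j})\big]\,d\mu_j(s).
\]
So Observation~\ref{obs:rent} applies with
\begin{align*}
\Gamma_j(s)&:=n\big(X_j(s)-s\bar x_j(s)\big)+n\,\E\big[(s-r_j)^+x_j(s,\vec q_{-j})\big]\\
&\phantom{:}=n\,\E\Big[\int_0^{\min\{s,r_j\}}\big(x_j(q,\vec q_{-j})-x_j(s,\vec q_{-j})\big)\,dq+\int_{\min\{s,r_j\}}^sx_j(q,\vec q_{-j})\,dq\Big].
\end{align*}
The second line shows that $\Gamma_j$ is nonnegative and nondecreasing. Also $\Gamma_j\le nX_j\le1$, so $\Gamma_j$ is a price profile.

Fix $j$ and $t\in(0,1)$. For a bidder with $q_j>t$, define
\[
Y:=\frac{(q_j-r_j)^+}{q_j^2},\qquad Z:=\frac{t\,(Y-1)^+}{1-t}\in[0,1).
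\]
Let $Z^*$ be the maximum of $Z$ over $n$ independent bidders, each conditioned on $q_j>t$.

\begin{proposition}\label{prop:reduce}
$1-T_{\Gamma_j}(t)\ge(1-t)^{n+1}\,\E[1-Z^*]$.
\end{proposition}
\begin{proof}
Set $Z:=1$ when $q_j\le t$. Since $(X_j(s)-s\bar x_j(s))/s^2$ is the derivative of $-X_j(s)/s$,
\[
T_{\Gamma_j}(t)=t+n\big(X_j(t)-tX_j(1)\big)+nt\,\E[x_jY\,\I(q_j>t)]\le t+(1-t)\,n\,\E[x_jZ].
\]
The item is allocated at most once, so $n\,\E[x_jZ]$ is at most the expected maximum of $Z$ over the $n$ bidders. This maximum equals $1$ unless all of them have $q_j>t$, which happens with probability $(1-t)^n$.
\end{proof}

\subsection{Covering It with Additional Bidders}
\begin{proposition}\label{prop:cover}
$\E[1-Z^*]\ge(1-t)^c$, both for $c=\sqrt{\pi n(m-1)/6}$ and for $c=n\big(1+\ln(1+\frac{3(m-1)}{8n})\big)$.
\end{proposition}
\begin{proof}
If $m=1$ then $Z^*=0$, so let $m\ge2$. For $z\in(0,1)$ put $w:=z+t(1-z)$. Then $Z>z$ exactly when $r_j<\psi(q_j):=(q_j-wq_j^2/t)^+$. Conditioned on $q_j>t$, the mean of $\psi(q_j)$ is
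\[
P:=\frac1{1-t}\int_t^{t/w}\Big(q-\frac{wq^2}t\Big)dq=\frac{t^2(1-z)(1-w)(1+2w)}{6w^2}.
\]
By Jensen's inequality,
\begin{equation}\label{eq:tail}
\Pr[Z^*\le z]=\E\big[(1-\psi(q_j))^{m-1}\,\big|\,q_j>t\big]^n\ge(1-P)^{n(m-1)}.
\end{equation}

\noindent\textbf{The square root bound.} Let $\ell:=-\ln(1-t)$, so that $\ell^2\ge t^2(1+t)$. Since $(1-w)(1+2w)\le1+w\le(1+t)(1+z)$, we have $w^2P\le\ell^2(1-z^2)/6$. We also have $w^2P\le t^2(1-z)\le w^2-z^2$, that is, $w^2(1-P)\ge z^2$. Hence
\[
-\ln(1-P)\le\frac P{1-P}\le\frac{\ell^2}6\big(z^{-2}-1\big).
\]
Let $a:=\ell\sqrt{n(m-1)/6}$. Integrate~\eqref{eq:tail} over $z$, substitute $z=a/(a+y)$, and integrate by parts:
\[
\E[1-Z^*]\ge\int_0^1e^{-a^2(z^{-2}-1)}dz=\int_0^\infty e^{-y^2-2ay}\,d\Big(\frac y{a+y}\Big)=\int_0^\infty2ye^{-y^2}e^{-2ay}\,dy .
\]
The density $2ye^{-y^2}$ has mean $\sqrt\pi/2$. By Jensen's inequality, the last integral is at least $e^{-\sqrt\pi a}=(1-t)^{\sqrt{\pi n(m-1)/6}}$.\medskip

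\noindent\textbf{The logarithmic bound.} Now substitute $y=z/(t(1-z))$, so that
\[
\E[-\ln(1-Z^*)]=\int_0^1\frac{\Pr[Z^*>z]}{1-z}\,dz=t\int_0^\infty(1-z)\Pr[Z^*>z]\,dy .
\]
We bound the last integrand in two ways. First, $Z\le z$ whenever $q_j\ge t/w$, which has conditional probability $z/w=(1+1/y)^{-1}\ge e^{-1/y}$. So the integrand is at most $1-e^{-n/y}\le n/(y+n/2)$. Second, by~\eqref{eq:tail} it is at most $n(m-1)(1-z)P\le nb/y^2$, where $b:=3(m-1)/16$. Here we used $w\ge z$ and $(1-w)(1+2w)\le9/8$. Splitting the integral at $b$ gives
\[
\E[-\ln(1-Z^*)]\le tn\big(\ln(1+2b/n)+1\big)=tc .
\]
By Jensen's inequality, $\E[1-Z^*]\ge e^{-tc}\ge(1-t)^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Propositions~\ref{prop:reduce} and~\ref{prop:cover}, each $\Gamma_j$ is $(n+1+\lceil c\rceil)$-covered for either value of $c$. Apply Observation~\ref{obs:bounded}.
\end{proof}

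\subsection{Comparison with the Earlier Benchmark}\label{sec:benchmark}
On $\er^m$, viewed as a limit of truncations, the benchmark of~\cite{EFFTW} equals
\[
nm+m\,\E\big[\max_i\,v_{i1}\cdot\I(\text{item $1$ is not bidder $i$'s favorite})\big]
\]
by~\cite[Appendix A.2]{BW}, while $\vcg_{n+c}(\er^m)=m(n+c)$. As $n/m\to\infty$, each term in the maximum exceeds $y\sqrt{n(m-1)}$ with probability $(1+o(1))/(2ny^2)$. Since $\int_0^\infty(1-e^{-1/(2y^2)})\,dy=\sqrt{\pi/2}$, Fatou's lemma shows that matching this benchmark takes at least $(1-o(1))\sqrt{\pi n(m-1)/2}$ extra bidders. Theorem~\ref{thm:all} is smaller by a factor of $\sqrt3$.

\section{Little $n$: Lowering All Items at Once}\label{sec:little}
Throughout this section $L:=\ln(m/n)\to\infty$, and $\lambda:=\lambda(n,m)=L-\ln\ln L+O(1)$. All error terms are uniform over $n$, the distribution, the mechanism and the item. The main step is the following.

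\begin{proposition}\label{prop:main}
The revenue is at most $\sum_j\val(\Gamma_j,D_j)$ for price profiles that satisfy $\Gamma_j(s)\le1-(1-s)^n$ on $(0,1)$ and
$\int_0^\infty\Gamma_j(s)s^{-2}\,ds\le n(\lambda+o(1))$.
\end{proposition}

It suffices to prove this with $\lambda+3\ln\alpha$ in place of $\lambda$, for each fixed $\alpha>1$. Set
\[
K:=\alpha^{-3}\ln L,\qquad\tau:=K/m,\qquad\varepsilon:=L^{-1/\alpha}=e^{-\alpha^2K},\qquad\sigma:=(mn)^{-1/2}.
\]
Note that $n\sigma=e^{-L/2}$ and $\tau/\sigma=Ke^{-L/2}$ both tend to $0$.

\subsection{Part One: Utility along an Exponential Family}
For $\theta\ge0$, let $g_\theta(q):=e^{-\theta/q}/\kappa_\theta$ be a probability density on $(0,1)$, with CDF $G_\theta$. By~\eqref{eq:E1}, as $\theta\to0$,
\begin{equation}\label{eq:kappa}
\kappa_\theta=e^{-\theta}-\theta E_1(\theta)=1-\theta\big(\ln(1/\theta)+1-\gamma\big)+O(\theta^2).
\end{equation}
Write $\E_\theta$ and $\Cov_\theta$ when the coordinates of $\vec q$ are i.i.d.\ from $g_\theta$. The functions $u$ and $x_j$ remain those of the original mechanism. Define $x_j^\theta(s):=\E_\theta[x_j(s,\vec q_{-j})]$ and, for $\theta>0$,
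\[
b_\theta(s):=-\partial_\theta G_\theta(s)=\Cov_\theta\big(\I(q_1<s),\,1/q_1\big).
\]
Two nonincreasing functions of one random variable have nonnegative covariance. Therefore
\begin{equation}\label{eq:b}
0\le b_\theta(s)\le\int_0^s\frac{g_\theta(q)}q\,dq,\qquad\int_0^\tau b_\theta(s)\,d\theta=s-G_\tau(s).
\end{equation}

\begin{lemma}\label{lem:tilt}
$\E[u]\ge\sum_j\int\Lambda_j\,d\mu_j$, where $\Lambda_j(s):=\int_0^\tau b_\theta(s)\,x_j^\theta(s)\,d\theta\ge0$.
\end{lemma}
\begin{proof}
As $u$ is bounded, $U(\theta):=\E_\theta[u]$ is continuous on $[0,\tau]$ and continuously differentiable for $\theta>0$, with $-U'(\theta)=\sum_j\Cov_\theta(u,1/q_j)$. By independence, we may compute the $j^{th}$ covariance with $\vec q_{-j}$ fixed and then average. By Fact~\ref{fact:ic}, $u$ equals $\int\I(q_j<s)\,x_j(s,\vec q_{-j})\,d\mu_j(s)$ plus a nonincreasing function of $q_j$. The latter has nonnegative covariance with $1/q_j$, so
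\[
-U'(\theta)\ge\sum_j\int b_\theta(s)\,x_j^\theta(s)\,d\mu_j(s).
\]
Integrate over $\theta\in(0,\tau)$, and use $U(0)=\E[u]$ and $U(\tau)\ge0$.
\end{proof}

Next we show that tilting the other coordinates does not lower the allocation by much. Fix an item $j$, and call it \emph{served} if $\bar x_j(\sigma)\ge1-\varepsilon$. Let $\delta_0:=e^{-(\alpha-1)^2K}$ if $j$ is served, and $\delta_0:=1$ otherwise.

\begin{lemma}\label{lem:change}
For large $L$, all $s<\sigma$ and all $\theta\le\tau$, we have $\bar x_j(s)-x_j^\theta(s)\le\delta(\theta):=\min\{2\sqrt{m\theta},\delta_0\}$.
\end{lemma}
\begin{proof}
Let $\mathcal L:=\prod_{k\ne j}g_\theta(q_k)$, so that $x_j^\theta(s)=\E[\mathcal L\,x_j(s,\vec q_{-j})]$. For fixed $a>1$, Equation~\eqref{eq:kappa} gives, uniformly in $\theta\le\tau$,
\[
\ln\E[\mathcal L^a]=(m-1)(\ln\kappa_{a\theta}-a\ln\kappa_\theta)=(m-1)\,\theta\,(a\ln a+o(1)).
\]
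Take $a=2$. By Cauchy--Schwarz, $\bar x_j(s)-x^\theta_j(s)\le(\E[\mathcal L^2]-1)^{1/2}\le(e^{2m\theta}-1)^{1/2}$. This is at most $2\sqrt{m\theta}$ when $m\theta\le1/4$. For larger $m\theta$, the bound $2\sqrt{m\theta}$ is trivial, as is the bound $\delta_0=1$.

Now let $j$ be served, and take $a=\alpha$. Since $\ln\alpha<\alpha-1$, we have $\E[\mathcal L^\alpha]^{1/\alpha}\le e^{(\alpha-1)K}$. Also $1-x_j(s,\vec q_{-j})$ lies in $[0,1]$ and has mean at most $\varepsilon$. By H\"older's inequality,
\[
1-x_j^\theta(s)=\E\big[\mathcal L\,(1-x_j(s,\vec q_{-j}))\big]\le e^{(\alpha-1)K}\varepsilon^{1-1/\alpha}=e^{-(\alpha-1)^2K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\Delta(s):=\int_0^\tau\delta(\theta)\int_0^sg_\theta(q)q^{-1}\,dq\,d\theta$. By~\eqref{eq:b} and Lemma~\ref{lem:change}, we have $\Lambda_j(s)\ge s\bar x_j(s)-G_\tau(s)-\Delta(s)$ for $s<\sigma$. Define
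\[
\Gamma_j(s):=\begin{cases}n\min\big\{X_j(s),\ \big(X_j(s)-s\bar x_j(s)\big)+G_\tau(s)+\Delta(s)\big\}&\text{if }0<s<\sigma,\\ nX_j(s)&\text{if }\sigma\le s<1.\end{cases}
\]
Each of the three summands is nonnegative and nondecreasing. So $\Gamma_j$ is a price profile with $n(X_j-\Lambda_j)\le\Gamma_j\le nX_j$. By Observation~\ref{obs:rent} and Lemma~\ref{lem:tilt}, only the integral bound remains. The three summands contribute
\begin{align*}
\int_0^\sigma\frac{X_j(s)-s\bar x_j(s)}{s^2}\,ds&=\bar x_j(0+)-\frac{X_j(\sigma)}\sigma\le1-\bar x_j(\sigma),\\
\int_0^\sigma\frac{G_\tau(s)}{s^2}\,ds&=\int_0^\sigma g_\tau(q)\Big(\frac1q-\frac1\sigma\Big)dq=\frac{E_1(\tau/\sigma)-\kappa_{\tau/\sigma}}{\kappa_\tau}=\ln\frac\sigma\tau-\gamma-1+o(1),\\
\int_0^\sigma\frac{\Delta(s)}{s^2}\,ds&\le\int_0^\tau\delta(\theta)\int_0^1\frac{g_\theta(q)}{q^2}\,dq\,d\theta\le\frac1{\kappa_\tau}\int_0^\tau\frac{\delta(\theta)}\theta\,d\theta=\frac{\delta_0}{\kappa_\tau}\Big(2+\ln\frac{4K}{\delta_0^2}\Big).
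\end{align*}
The second line uses $(1-\kappa_\tau)L=O(K\ln^2m/m)=o(1)$.

\begin{itemize}
\item\textbf{Case One: $j$ is served.} The first and third lines are $o(1)$. Beyond $\sigma$, use $\Gamma_j(s)\le1-(1-s)^n$ and integrate by parts:
\[
\frac1n\int_\sigma^\infty\frac{\Gamma_j(s)}{s^2}\,ds\le1+\int_\sigma^1\frac{(1-s)^{n-1}}s\,ds\le1+\ln\frac1\sigma-H_{n-1}+n\sigma .
\]
Here we used $\int_0^1(1-(1-s)^{n-1})s^{-1}ds=H_{n-1}$. In total,
\[
\frac1n\int_0^\infty\frac{\Gamma_j(s)}{s^2}\,ds\le\ln\frac1\tau-\gamma-H_{n-1}+o(1)=\lambda+3\ln\alpha+o(1).
\]
\item\textbf{Case Two: $j$ is not served.} The three lines sum to at most $\ln(\sigma/\tau)+\ln K+O(1)=L/2+O(1)$. On $[\sigma,1/n]$ use $X_j(s)\le\sigma+(1-\varepsilon)s$, and beyond $1/n$ use $\Gamma_j\le1$. This gives $\frac1n\int_\sigma^\infty\Gamma_j(s)s^{-2}ds\le(1-\varepsilon)L/2+2$. The total is at most $L-\frac12L^{1-1/\alpha}+O(1)$, which is less than $\lambda$ for large $L$.\qedhere
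\end{itemize}
\end{proof}

\subsection{Part Two: Covering with Additional Bidders}
Proposition~\ref{prop:main} controls $T_{\Gamma_j}(t)$ for small $t$. For larger $t$, the additional bidders cover even the full welfare.

\begin{lemma}\label{lem:larget}
Let $\beta$ exceed a sufficiently large absolute constant. If a price profile satisfies $\Gamma(s)\le1-(1-s)^n$ on $(0,1)$ and $\int_0^\infty\Gamma(s)s^{-2}ds\le n(\beta-1/\beta)$, then it is $\lceil n\beta\rceil$-covered.
\end{lemma}
\begin{proof}
If $nt\le\beta^{-3}$, then $T_\Gamma(t)\le nt(\beta-1/\beta)\le n\beta t-(n\beta t)^2/2\le1-e^{-n\beta t}\le1-(1-t)^{n\beta}$.

Otherwise, let $W$ be the minimum of $n$ uniform draws, so that $T_\Gamma(t)\le\E[\min\{1,t/W\}]$. Conditioned on exceeding $t$, this minimum is distributed as $t+(1-t)W$. By Jensen's inequality,
\[
1-T_\Gamma(t)\ge(1-t)^n\,\E\Big[\frac{(1-t)W}{t+(1-t)W}\Big]\ge(1-t)^{n+1}\exp\big(-\E[\ln(1+t/W)]\big).
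\]
The density of $W$ is at most $n$, so
\[
\E[\ln(1+t/W)]\le n\int_0^{1/n}\ln(1+t/w)\,dw=\ln(1+nt)+nt\ln\Big(1+\frac1{nt}\Big)\le nt\big(1+\ln(1+\beta^3)\big).
\]
Since $e^{-t}\ge1-t$, we get $1-T_\Gamma(t)\ge(1-t)^{n(3+\ln(1+\beta^3))}\ge(1-t)^{n\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:little}]
By Proposition~\ref{prop:main}, Lemma~\ref{lem:larget} applies with some $\beta=\lambda+o(1)$. Observation~\ref{obs:bounded} then gives the upper bound. For the lower bound, $\srev_N(\er^m)=mN$, whereas $\rev_n(\er^m)\ge nm(\lambda-o(1))$ by Proposition~\ref{prop:fee} below.
\end{proof}

\begin{corollary}\label{cor:single}
Over product distributions on $m$ items with $0<\srev_1(D)<\infty$,
\[
\sup_D\frac{\rev_1(D)}{\srev_1(D)}=\ln m-\ln\ln\ln m-\gamma+o(1).
\]
\end{corollary}
\begin{proof}
Since $\Pr[v_j>w]\le\rev_1(D_j)/w$, we have $\val(\Gamma,D_j)\le\rev_1(D_j)\int_0^\infty\Gamma(s)s^{-2}ds$. Apply Proposition~\ref{prop:main} with $n=1$, truncating as in Observation~\ref{obs:bounded}. Proposition~\ref{prop:fee} gives the matching example.
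\end{proof}

\appendix
\section{Lower Bound Constructions}\label{app:lower}
All three examples have i.i.d.\ regular items and are compared with $\srev\ge\vcg$. They therefore apply to both definitions of $C(n,m)$.

\subsection{Theorem~\ref{thm:little} is tight}
\begin{proposition}\label{prop:fee}
As $m/n\to\infty$, a deterministic, dominant strategy truthful auction earns at least $nm(\lambda(n,m)-o(1))$ from $n$ bidders drawn from $\er^m$.
\end{proposition}
\begin{proof}
Let $L=\ln(m/n)$, $\theta:=(\ln L+\ln\ln L)/(m-1)$ and $F:=\ln(1/\theta)-\gamma-H_{n-1}-1$. Then $F+1=\lambda(n,m)+o(1)$. Offer each bidder, for an entry fee of $(m-1)F$, the right to buy any item $j$ at the highest competing bid $p_j$ (with $p_j=1$ if $n=1$). If she enters, she takes the items with $v_j>p_j$, so the auction is feasible and truthful.

Her surpluses $S_j:=(v_j-p_j)^+$ are i.i.d.\ across items. Since $\ln p_j$ is the maximum of $n-1$ standard exponentials, $\E[\ln p_j]=H_{n-1}$. By~\eqref{eq:E1},
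\[
1-\E[e^{-\theta S_j}]=\E\int_0^\infty\frac{\theta e^{-\theta y}}{p_j+y}\,dy\ge\theta\,\E[E_1(\theta p_j)]\ge\theta(F+1).
\]
Let $\mathcal A_j$ be the event $\sum_{k\ne j}S_k\ge(m-1)F$. By Markov's inequality, it fails with probability at most $e^{\theta(m-1)F}e^{-\theta(m-1)(F+1)}=1/(L\ln L)$. On $\mathcal A_j$ the bidder enters. Moreover, $\mathcal A_j$ is independent of $(v_j,p_j)$, and $\E[p_j\I(v_j>p_j)]=1$. Her expected payment is therefore at least
\[
\big((m-1)F+m\big)\Big(1-\frac1{L\ln L}\Big)=m\big(\lambda(n,m)-o(1)\big).\qedhere
\]
\end{proof}

\subsection{Theorem~\ref{thm:all} is nearly tight for big $n$}
\begin{proof}[Proof of Theorem~\ref{thm:big}(a)]
Limits are taken as $n/m\to\infty$. Let $t:=(8n(m-1))^{-1/2}$, so that $mt\to0$. Let each value be $\min\{1,t/q\}$ for a uniform quantile $q$. This distribution is regular, and $\srev_N=m(1-(1-t)^N)$.\medskip

\noindent\textbf{The auction.} A bidder's \emph{pair} consists of her two most valuable items (ties are broken by index), and her \emph{score} $S$ is her value for the pair. Let $\sigma_k:=1+2^{-k}$. If $S\ge\sigma_5$, her \emph{tier} is the least $k\in\{1,\dots,5\}$ with $S\ge\sigma_k$. Otherwise she has no tier.
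\begin{itemize}
\item If some bidders have $v_j=1$, item $j$ goes to one of them uniformly at random.
\item Otherwise, consider the bidders who have a tier and whose pair contains $j$. If there are any, item $j$ goes to a uniformly random one among those of least tier.
\end{itemize}
Let $\pi_k$ be the interim probability that a bidder of tier $k$ receives an item of her pair that she values below $1$. Ties below $1$ have probability zero, so $\pi_k$ does not depend on the item. With $\beta:=(1-t)^{n-1}$, we have $\beta\ge\pi_1\ge\dots\ge\pi_5\ge\pi_6:=0$. Choose payments so that the interim utility is
\[
u(\vec v):=\sum_{k=1}^5(\pi_k-\pi_{k+1})(S-\sigma_k)^+ .
\]
This function is nonnegative and convex. At a type of tier $k$, the vector with $\pi_k$ on the pair and $0$ elsewhere is a subgradient. At a type with no tier, the zero vector is one. The interim allocation $\vec x(\vec v)$ differs from this vector only where $v_j=1$, and there it is at least $\beta$. So $u(\vec v\,')\ge u(\vec v)+\vec x(\vec v)\cdot(\vec v\,'-\vec v)$ for all $\vec v\,'\in[0,1]^m$, and the auction is BIC.\medskip

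\noindent\textbf{Its revenue.} Let $h$ be the number of items in the pair with value $1$. Welfare minus utility equals
\begin{equation}\label{eq:gain}
\srev_n+n\sum_{k=1}^5(\pi_k-\pi_{k+1})\,\E[(\sigma_k-h)\,\I(S\ge\sigma_k)].
\end{equation}
Let $\nu$ have density $v^{-2}$ on $(0,1)$ and a unit atom at $1$, so that each value has law $t\nu$ on $[t,1]$. If $S\ge\sigma_5$, both values in the pair are at least $1/32$. Given two such values, a third occurs with probability $O(mt)=o(1)$. So on $\{S\ge\sigma_5\}$, each of the $\binom m2$ possible pairs contributes the measure $(1-o(1))\,t^2\,\nu\otimes\nu$. Define
\[
A_k:=\frac{k\ln2}{\sigma_k},\qquad B_k:=(\nu\otimes\nu)\{v_1<1,\ v_1+v_2\ge\sigma_k\}=\int_{2^{-k}}^1\frac{dv}{v^2(\sigma_k-v)}=\frac{2^k-1+2A_k}{\sigma_k},
\]
so that $A_0=B_0=0$. The region $\{v_1+v_2\ge\sigma_k\}$ has measure $2^k+B_k$, and $h$ integrates to $2^{k+1}$ over it. As $\sigma_k(2^k+B_k)-2^{k+1}=2A_k$, the expectation in~\eqref{eq:gain} is $\binom m2t^2(2A_k+o(1))$.

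Condition on none of a bidder's $n-1$ rivals having $v_j=1$, which has probability $\beta$. The numbers of rivals competing for $j$ in the five tiers converge to independent Poisson variables with means $(B_k-B_{k-1})/8$. Hence
\[
\frac{\pi_k}\beta\to\frac{e^{-B_{k-1}/8}-e^{-B_k/8}}{(B_k-B_{k-1})/8}.
\]
Since $n\binom m2t^2=m/16$, summation by parts turns~\eqref{eq:gain} into $\srev_n+m\beta(g+o(1))$, where
\[
g:=\sum_{k=1}^5\frac{A_k-A_{k-1}}{B_k-B_{k-1}}\big(e^{-B_{k-1}/8}-e^{-B_k/8}\big).
\]
The following table shows that $g>0.1715$.
\[
\begin{array}{c|ccccc}
k&1&2&3&4&5\\\hline
A_k&0.46210&1.10904&1.84839&2.60950&3.36071\\
B_k&1.28280&4.17446&9.50825&19.02964&36.57835\\
e^{-B_k/8}&0.85185&0.59345&0.30467&0.09267&0.01033\\
\text{summand (rounded down)}&0.0533&0.0578&0.0400&0.0169&0.0035
\end{array}
\]
On the other hand, if $c\le0.53\sqrt{n(m-1)}$, then
\[
\srev_{n+c}-\srev_n\le m\beta\big(1-(1-t)^c\big)\le m\beta\big(1-e^{-0.53/\sqrt8}+o(1)\big),
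\]
and $1-e^{-0.53/\sqrt8}<0.171$.
\end{proof}

\subsection{Dominant strategy auctions already force $\Omega(\sqrt{nm})$}
We add a large constant $A$ to the rare high values. A bidder with one high value then cannot afford to pretend that she has two, so pairs can be discounted without discounting single items.

\begin{proof}[Proof of Theorem~\ref{thm:big}(b)]
Again let $n/m\to\infty$. Set $p:=(20nm)^{-1/2}$, $\omega:=np$, $M:=\omega^2$ and $A:=\omega^3$. Then $\omega\to\infty$ and $mp=1/(20\omega)$. Let each value be $A\min\{1,p/q\}+p/q$ for a uniform quantile $q$. The revenue curve $A\min\{s,p\}+p$ is concave and nondecreasing, so Theorem~\ref{thm:myerson} gives $\srev_N\le m(A+Np)$. Write $y_{ij}:=v_{ij}-A$. Then $\Pr[y_{ij}>z]=p/z$ for $z\ge1$, and
\[
p':=\Pr[y_{ij}\ge-M]=p\,\frac{A+1}{A-M}=(1+o(1))\,p .
\]

\noindent\textbf{The auction.} Let $I$ consist of $\lfloor n/2\rfloor$ bidders, and let $J$ contain the rest. Let $f(0)=0$, $f(1)=M$ and $f(2)=4$. Fix $\delta>0$ so small that $\delta\sum_{i,j}y_{ij}^+\le0.01$ with probability $1-o(1)$. Allocate disjoint sets $S_i$, with $|S_i|\le2$ for $i\in I$, to maximize
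\[
\sum_{i\in I}\Big(\sum_{j\in S_i}y_{ij}-f(|S_i|)\Big)+\delta\sum_{i\in J}\sum_{j\in S_i}y_{ij}.
\]
Let $e_i(S)\ge0$ be the amount by which the optimum without bidder $i$ falls when the items of $S$ are removed. It is monotone in $S$ and does not depend on her report. Bidder $i$ pays $A|S_i|$ plus a \emph{surcharge}, which is $f(|S_i|)+e_i(S_i)$ if $i\in I$ and $e_i(S_i)/\delta$ if $i\in J$. Each bidder receives a utility-maximizing set at these prices. So the auction is deterministic, dominant strategy truthful and individually rational.

Item $j$ is sold whenever some $i\in J$ has $y_{ij}>0$. The payments $A|S_i|$ therefore total at least $mA(1-e^{-\omega/2})=mA-o(m)$ in expectation. It remains to count the surcharges.\medskip

\noindent\textbf{A bidder $i\in J$.} Let $\pi_j:=e_i(\{j\})/\delta$, $Z_j:=\sum_{k\ne j}y_{ik}^+$ and $b:=\sqrt\omega$. Since $\pi_j\ge y_{i'j}$ for every other $i'\in J$, we have $\Pr[\pi_j<b]\le e^{-b/3}=o(mp)$. Also $\E[\min\{1,Z_j/b\}]\le m(p'+p\ln b)/b=o(mp)$. If $y_{ij}>\pi_j+Z_j$, then her set contains $j$ and her surcharge is at least $\pi_j$. These events are disjoint for different $j$, so her expected surcharge is at least
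\[
\sum_j\E\Big[\I(\pi_j\ge b)\,\frac{p\,\pi_j}{\pi_j+Z_j}\Big]\ge mp\,(1-o(mp)).
\]

\noindent\textbf{A bidder $i\in I$.} We count two kinds of events, all mutually disjoint.
\begin{itemize}
\item Suppose that $y_{ij}>M+e_i(\{j\})$ and $y_{ik}<-M$ for all $k\ne j$. Then she buys $\{j\}$. Summed over $j$, these events contribute $mp(1-p')^{m-1}\ge mp-(2+o(1))\binom m2p^2$.
\item Suppose that $j$ and $k$ are her only items with $y\ge1$, that $y_{ij}+y_{ik}>4.01$, and that $e_i(\{j,k\})\le0.01$. Then she buys a nonempty set, and her surcharge is at least $4$.
\end{itemize}
To estimate the second kind, let $U$ be the set of items given to bidders of $I$ in the optimum without $i$. A bidder of $I$ who receives anything has one item with $y\ge M$ or two items with $y\ge-M$. Hence
\[
\E|U|\le n\big(mp/M+m^2p'^2/2\big)=m\big(1/40+o(1)\big).
\]
At most a $2|U|/m$ fraction of all pairs meet $U$, and every other pair has $e_i(\{j,k\})\le\delta\sum_{i'\in J}\sum_ly_{i'l}^+$. So in expectation, at least a $0.95-o(1)$ fraction of the pairs have $e_i(\{j,k\})\le0.01$. This condition is independent of bidder $i$'s values.

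Conditioned on being at least $1$, each $y_{ij}$ has law $\er$. Two draws from $\er$ sum to more than $z\ge2$ with probability $2/z+2\ln(z-1)/z^2$, which exceeds $0.635$ at $z=4.01$. As $(1-p)^{m-2}\to1$ and $4\cdot0.635\cdot0.95>2.41$, the second kind contributes at least $(2.41-o(1))\binom m2p^2$. Her expected surcharge is thus eventually at least $mp+0.4\binom m2p^2$.\medskip

Adding everything up, and using $nmp^2=1/20$ and $m\ge2$, the revenue is at least
\[
m(A+np)+\frac{m-1}{200}-o(m)\ \ge\ m\Big(A+np+\frac1{400}-o(1)\Big).
\]
If $c\le\sqrt{nm}/100$, then $cp\le1/(100\sqrt{20})<1/440$. So this revenue exceeds $\srev_{n+c}$ once $n/m$ is large.
\end{proof}

\end{document}
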